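\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lone}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{\large\bf A Short Proof of the Weibull Law for Deformed Wigner Matrices}
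\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=\lambda V+W$, where $W$ is a real or complex Wigner matrix of size $N$ and $V$ is an independent diagonal matrix whose i.i.d.\ entries have a density vanishing like a power $b>1$ at the upper end of its support. Lee and Schnelli proved that, for $\lambda$ above an explicit threshold, the largest eigenvalues of $H$ follow the order statistics of $V$, and that their eigenvectors are partially localized. We give a short proof of both theorems, with the same error bound for the eigenvalues. The Green function is used on a single scale, slightly above $N^{-1/2}$. Fluctuation averaging is replaced by Bessel's inequality, which bounds the expected number of eigenvalues in an interval by a fixed fraction of the corresponding number for a minor and a slightly longer interval.
\end{abstract}

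\section{Introduction}

The largest eigenvalue of a Wigner matrix has Tracy--Widom fluctuations~\cite{TW,So}. That of a diagonal matrix with i.i.d.\ entries is a sample maximum and obeys classical extreme value theory. The two mechanisms compete in the deformed Wigner matrix
\begin{equation}\label{model}
H=\lambda V+W\,,
\end{equation}
where $\lambda>0$ is fixed, and the diagonal matrix $V$ and the Wigner matrix $W$ both have norm of order one.

Suppose that the entries of $V$ lie in $[-1,1]$ and have a density behaving like $(1-v)^b$ near $v=1$, with $b>1$. Lee and Schnelli found a threshold $\lambda_+$ at which the upper edge of the spectrum changes its nature. For $\lambda<\lambda_+$ the limiting density vanishes like a square root and the largest eigenvalue is asymptotically Gaussian~\cite{LS1,LS3}. For $\lambda>\lambda_+$ they proved in~\cite{LS} that the $k$-th largest eigenvalue is, to leading order, an affine function of the $k$-th largest entry of $V$. The largest eigenvalue then has Weibull fluctuations of size $N^{-1/(b+1)}$. They also showed that each of the associated eigenvectors keeps a positive fraction of its mass on one site. The purpose of this paper is to give a simple proof of these results for $\lambda>\lambda_+$.

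The proof in~\cite{LS} detects individual eigenvalues as peaks of $\im m(E+\ii\eta)$, where $m$ is the normalized trace of the Green function. One eigenvalue contributes $(N\eta)^{-1}$ against a background of order $\eta$, so this requires $\eta\ll N^{-1/2}$. That scale is reached by a continuity argument and by a fluctuation averaging lemma, a high moment expansion that has to cope with unbounded Green function entries. The same strategy was adapted to sample covariance matrices by Kwak, Lee and Park~\cite{KLP} and was developed further in~\cite{DXYZ}; see also~\cite{LL} for the associated spherical spin glass.

More recent general results apply to arbitrary deformations, but do not directly give the precision needed here. The free probability bounds of~\cite{BBvH}, extended to non-Gaussian entries in~\cite{BvH}, locate the spectrum of~\eqref{model} with Gaussian $W$ to within $N^{-1/4}$, up to logarithms. This exceeds the eigenvalue spacing if $b\le3$. The local law of Cipolloni, Erd\H{o}s and Henheik~\cite{CEH} covers $\eta\gg N^{-1/2}$ at our edge, with an error $N^{o(1)}(N\eta)^{-1}$ that still allows for additional eigenvalues. The exclusion criterion of Huang and Xu~\cite{HX} takes an error $o((N\eta)^{-1})$ as its input.

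Our proof has two steps. We condition on $V=\diag(v_i)$, with $v_1\ge\dots\ge v_N$, and set
\begin{equation}\label{gFR}
g_i(\zeta):=\frac1{\lambda v_i-\zeta}\,,\qquad
F(\zeta):=\zeta-\frac1N\sum_{i=1}^N g_i(\zeta)\,,\qquad
R(\zeta):=\frac1N\sum_{i=1}^N|g_i(\zeta)|^2\,.
\end{equation}
We keep $\im\zeta$ fixed, slightly above $N^{-1/2}$. The assumption $\lambda>\lambda_+$ ensures that $R(\zeta)\le q<1$ near the edge, and both steps rest on this inequality.

The first step shows that the diagonal Green function entries at $z=F(\zeta)$ are close to $g_i(\zeta)$. On our scale this follows directly from Schur's formula. Taking $\re\zeta=\lambda v_k$ makes $g_k$ large, so $H$ has an eigenvalue near $F(\zeta)$.

The second step rules out further eigenvalues. Suppose that $\zeta$ is well separated from all $\lambda v_i$, and let $I\subset I'$ be short intervals around $\re F(\zeta)$. The eigenvalue equation and Bessel's inequality give
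\begin{equation}\label{idea}
\sum_{\alpha:\,\mu_\alpha\in I}|u_\alpha(i)|^2\le(1+o(1))\,|g_i(\zeta)|^2\,\big\|\lone_{I'}(H^{(i)})\bw_i\big\|^2\,.
\end{equation}
Here $(\mu_\alpha,u_\alpha)$ are the eigenpairs of $H$, $H^{(i)}$ is the minor without the $i$-th row and column, and $\bw_i$ is the deleted column. Now sum over $i$ and take expectations. Up to a negligible error, the mean number of eigenvalues of $H$ in $I$ is at most $q+o(1)$ times the mean number of eigenvalues of a minor in $I'$. After $(\log N)^2$ repetitions the trivial bound $N$ has become smaller than any power of $N$.

Several ingredients are borrowed. Conditioning on a typical $V$, the Cauchy--Schwarz argument for stability in Lemma~\ref{lem:law}, and the use of interlacing for $k\ge2$ come from~\cite{LS}. The map $F$ is the inverse of Biane's subordination function~\cite{B}. Expressing eigenvector components through minors is the method of Erd\H{o}s, Schlein and Yau~\cite{ESY}. Iterating a contractive bound in expectation while deleting sites is in the spirit of Aizenman and Molchanov~\cite{AM}. To our knowledge, the use of~\eqref{idea} to exclude eigenvalues is new. The resulting proof needs no fluctuation averaging, no continuity argument in $\eta$, no comparison of empirical and limiting free convolutions, and no Helffer--Sj\"ostrand calculus. Beyond elementary probability and linear algebra, the only estimate we quote is the standard moment bound for quadratic forms.

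Section~\ref{sec:results} contains the definitions and the two theorems, and Section~\ref{sec:prelim} the tools. Section~\ref{sec:main} reduces the eigenvalue theorem to a statement about deterministic $V$, which is proved in Section~\ref{sec:location} by the two steps above. Eigenvectors are treated in Section~\ref{sec:vectors}. Two elementary computations involving only the law of $V$ are placed in the appendices.

\section{Definition and Results}\label{sec:results}

\subsection{Deformed semicircle law}
Let $\mu$ be the law of the entries of $V$. The limiting spectral distribution $\mu_{fc}$ of~\eqref{model} is the probability measure whose Stieltjes transform $m_{fc}(z)=\int(x-z)^{-1}\dd\mu_{fc}(x)$ solves Pastur's equation~\cite{P},
\begin{equation}\label{pastur}
m_{fc}(z)=\int\frac{\dd\mu(v)}{\lambda v-z-m_{fc}(z)}\,,\qquad(z\in\C^+)\,.
\end{equation}
This measure enters our results only through its upper edge $L_+:=\max\supp\mu_{fc}$.

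\subsection{Definition of the model}\label{sec:model}
\begin{defn}\label{def:wigner}
A Wigner matrix is a real symmetric or complex Hermitian $N\times N$ matrix $W$ whose entries $(w_{ij})_{i\le j}$ are independent and centered, with $\E|w_{ij}|^2=N^{-1}$ for $i\ne j$ and
\[
\E|\sqrt N w_{ij}|^p\le C_p\,,\qquad(1\le i,j\le N\,,\ p\in\N)\,,
\]
for constants $C_p$ independent of $N$.
\end{defn}
This includes the matrices with subexponential entries considered in~\cite{LS}. The matrix $V=\diag(v_i)$ is independent of $W$. Its entries are i.i.d.\ with the centered Jacobi density
\begin{equation}\label{jacobi}
\mu(v)=Z^{-1}(1+v)^a(1-v)^b\,d(v)\,\lone_{[-1,1]}(v)\,,
\end{equation}
where $a>-1$, $b>1$, the function $d\in C^1([-1,1])$ is strictly positive, and $Z$ normalizes $\mu$.

We relabel the indices so that $v_1\ge\dots\ge v_N$. Conditionally on $V$, the relabelled matrix $W$ still satisfies Definition~\ref{def:wigner} with the same constants. The eigenvalues of $H=\lambda V+W$ are denoted by $\mu_1\ge\dots\ge\mu_N$, and $u_1,\dots,u_N$ are corresponding orthonormal eigenvectors.

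\subsection{The upper edge of $\mu_{fc}$}
Since $b>1$, the constants
\[
\lambda_+:=\Big(\int\frac{\dd\mu(v)}{(1-v)^2}\Big)^{1/2}\,,\qquad
\tau_+:=\int\frac{\dd\mu(v)}{1-v}
\]
are finite. From now on $\lambda>\lambda_+$ is fixed, and we write
\[
\rho:=\frac{\lambda_+^2}{\lambda^2}<1\,,\qquad
C_\lambda:=\lambda(1-\rho)=\frac{\lambda^2-\lambda_+^2}{\lambda}\,,\qquad
C_\mu:=\frac1{C_\lambda^{b+1}}\lim_{v\nearrow1}\frac{\mu(v)}{(1-v)^b}\,.
\]
The following formula is due to Lee and Schnelli~\cite{LS1}. Appendix~\ref{app:edge} contains a proof.
\begin{lem}\label{lem:edge}
We have $L_+=\lambda+\tau_+/\lambda$.
\end{lem}

\subsection{Main results}
Fix $n\in\N$ and any $\epsilon$ with
\begin{equation}\label{eps}
0<5\epsilon<\min\Big\{\frac1{b+1}\,,\ \frac12-\frac1{b+1}\Big\}\,.
\end{equation}

\subsubsection{Eigenvalue statistics}
\begin{thm}\label{thm:main}
Let $H$ be as in Section~\ref{sec:model}, with $b>1$ and $\lambda>\lambda_+$. For all $s_1,\dots,s_n\in\R$, the probabilities
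\[
\p\Big(N^{1/(b+1)}(L_+-\mu_k)\le s_k\,,\ 1\le k\le n\Big)\,,\qquad
\p\Big(C_\lambda N^{1/(b+1)}(1-v_k)\le s_k\,,\ 1\le k\le n\Big)
\]
converge to the same limit as $N\to\infty$. In particular,
\begin{equation}\label{weibull}
\lim_{N\to\infty}\p\Big(N^{1/(b+1)}(L_+-\mu_1)\le s\Big)=1-\exp\Big(-\frac{C_\mu s^{b+1}}{b+1}\Big)\,,\qquad(s\ge0)\,.
\end{equation}
Moreover, there is a constant $C$ such that, for large $N$, with probability at least $1-N^{-\epsilon}$,
\begin{equation}\label{rate}
\max_{k\le n}\big|\mu_k-L_++C_\lambda(1-v_k)\big|\le C\Big(N^{-1/2+3\epsilon}+(\log N)^2N^{-2/(b+1)}\Big)\,.
\end{equation}
\end{thm}

\subsubsection{Eigenvector behavior}
\begin{thm}\label{thm:local}
Under the same assumptions there is a constant $C$ such that, for large $N$, with probability at least $1-N^{-\epsilon}$,
\[
\Big||u_k(k)|^2-\frac{\lambda^2-\lambda_+^2}{\lambda^2}\Big|\le CN^{-\epsilon}\,,\qquad
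|u_k(j)|^2\le\frac{CN^{4\epsilon}}{N\lambda^2|v_k-v_j|^2}\,,
\]
simultaneously for all $k\le n$ and all $j\ne k$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} is Theorem~2.8 of~\cite{LS}, together with the error bound of Proposition~4.8 there. Theorem~\ref{thm:local} gives Theorem~2.11 of~\cite{LS}, with $\delta=\epsilon/2$, $\delta'=5\epsilon$ and $\sigma=\epsilon$. (We follow the numbering of the arXiv version.) The statements for the lower edge follow by passing to $-H$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $N$ is large. The constants $c,C>0$, and those implicit in $\caO(\cdot)$, may depend on $\mu,\lambda,n,\epsilon$ and $(C_p)$. We write $A\ll B$ for $A=o(B)$. Set
\[
q:=\frac{1+\rho}2\,,\qquad \kappa:=N^{-1/(b+1)}\log N\,,\qquad \ell:=N^{-2\epsilon}\kappa\,,\qquad y:=N^{-1/2+2\epsilon}\,,\qquad K:=\lceil(\log N)^2\rceil\,.
\]
Here $\kappa$ is the width of the edge region, $\ell$ will bound the spacings in it from below, and $y$ is the imaginary part of $\zeta$. By~\eqref{eps},
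\begin{equation}\label{scales}
N^\epsilon y+\kappa^2\ll\ell\ll\kappa\,.
\end{equation}

Estimates involving $W$ are made with $V$ held fixed. An event holds \emph{with high probability} if, for every $D>0$, it fails with probability at most $N^{-D}$ once $N\ge N_0(D)$. The threshold $N_0(D)$ is always uniform in $V$, in the spectral parameter, and in all indices and index sets.

\subsection{Minors}
For $z=E+\ii\eta\in\C^+$, let $G=G(z):=(H-z)^{-1}$ and $m:=N^{-1}\Tr G$. For $\T\subset\{1,\dots,N\}$, the minor $H^{(\T)}$ is obtained by deleting the rows and columns in $\T$; the other indices keep their names. Its Green function is $G^{(\T)}$, and $m^{(\T)}:=N^{-1}\Tr G^{(\T)}$. We abbreviate $\T\cup\{i\}$ to $\T i$. For $i\notin\T$, the vector
\[
\bw_i^{(\T)}:=(h_{ji})_{j\notin\T i}=(w_{ji})_{j\notin\T i}
\]
is independent of $H^{(\T i)}$. An empty set $\T$ is dropped from the notation.

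\subsection{Resolvent identities}
Block inversion gives
\begin{equation}\label{schur}
\frac1{G_{ii}}=h_{ii}-z-\bw_i^*G^{(i)}\bw_i\,,\qquad
\Tr G-\Tr G^{(i)}=G_{ii}\big(1+\bw_i^*(G^{(i)})^2\bw_i\big)\,.
\end{equation}
The resolvent of any Hermitian matrix satisfies $\im G=\eta\,G^*G=\eta\,GG^*$. Hence
\begin{equation}\label{ward}
\Tr GG^*=\frac{N\im m}\eta\,,\qquad
\frac{\im G_{ii}}{|G_{ii}|^2}=-\im\frac1{G_{ii}}=\eta\big(1+\|G^{(i)}\bw_i\|^2\big)\,.
\end{equation}
The second identities in~\eqref{schur} and~\eqref{ward} show that $|\Tr G-\Tr G^{(i)}|\le\eta^{-1}$. All of this applies to minors as well, so
\begin{equation}\label{trace}
|m-m^{(\T)}|\le\frac{|\T|}{N\eta}\,.
\end{equation}

\subsection{Large deviation estimate}
\begin{lem}[{\cite[Lemma~B.26]{BS}}]\label{lem:lde}
Let $p\ge2$, and let $X$ be a vector of independent centered complex random variables with $\E|X_j|^2=1$ and $\E|X_j|^{2p}\le\nu$. Then every deterministic matrix $A$ satisfies
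\[
\E|X^*AX-\Tr A|^p\le C(p,\nu)(\Tr AA^*)^{p/2}\,.
\]
\end{lem}
Let $z$ be deterministic and $i\notin\T$. We apply the lemma to $\sqrt N\bw$ with $\bw=\bw_i^{(\T)}$, conditionally on $H^{(\T i)}$. By Markov's inequality and~\eqref{ward}, we have with high probability
\begin{equation}\label{lde}
\big|\bw^*G^{(\T i)}\bw-m^{(\T i)}\big|\le N^\epsilon\sqrt{\frac{\im m^{(\T i)}}{N\eta}}\,,\qquad\text{and also}\qquad \max_{j,l}|w_{jl}|\le\frac{N^\epsilon}{\sqrt N}\,.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the typical potentials and compute the functions $F$ and $R$ of~\eqref{gFR} for them. The theorem then follows from Proposition~\ref{prop:key}, whose proof occupies Section~\ref{sec:location}.

\subsection{Definition of $\Omega_V$}
Let $x_i:=\lambda(1-v_i)$, so that $0\le x_1\le\dots\le x_N$, and put
\[
M_p:=\frac1N\sum_{i=1}^N\frac{\lone(x_i\ge2\kappa)}{x_i^p}\,,\qquad(p=1,2,3)\,.
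\]
\begin{defn}\label{def:omega}
The event $\Omega_V$ is given by the following conditions, where $C_1$ is a large constant.
\begin{enumerate}
\item[(1)] $x_{n+1}\le\kappa/2$, and at most $N^{2\epsilon}$ of the $x_i$ are smaller than $2\kappa$.
\item[(2)] $x_{k+1}-x_k\ge\ell$ for $1\le k\le n$.
\item[(3)] $|M_1-\tau_+/\lambda|+\kappa|M_2-\rho|+\kappa^2M_3\le y+C_1\kappa^2$.
\end{enumerate}
\end{defn}
A first and second moment computation, given in Appendix~\ref{app:omega}, yields
\begin{equation}\label{omega}
\p(\Omega_V^c)\le C(\log N)^{2b+2}N^{-2\epsilon}\ll N^{-\epsilon}\,.
\end{equation}

\subsection{Properties of $F$ and $R$}
Directly from~\eqref{gFR},
\begin{equation}\label{imF}
\im F(\zeta)=(1-R(\zeta))\im\zeta\,,\qquad|F(\zeta)-\zeta|\le R(\zeta)^{1/2}\,.
\end{equation}
\begin{lem}\label{lem:F}
On $\Omega_V$ we have, for real $t$ with $|t-\lambda|\le\kappa/2$,
\begin{equation}\label{linear}
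F(t+\ii y)=L_++(1-\rho)(t-\lambda)+\caO(y+\kappa^2)\,,\qquad R(t+\ii y)=\rho+\caO(N^{-2\epsilon})\,.
\end{equation}
Moreover, $R(t+\ii y)\le q$ for all $t\ge\lambda-\kappa/2$.
\end{lem}
\begin{proof}
Write $t+\ii y=\lambda+s$, so that $|s|\le\kappa$. Since $|g_i|\le1/y$, the indices with $x_i<2\kappa$ contribute at most $N^{2\epsilon}/(Ny)\le y$ to $F$, and at most $N^{2\epsilon}/(Ny^2)=N^{-2\epsilon}$ to $R$. For the other indices,
\[
-g_i=\frac1{x_i+s}=\frac1{x_i}-\frac s{x_i^2}+\caO\Big(\frac{\kappa^2}{x_i^3}\Big)\,,\qquad
|g_i|^2=\frac1{x_i^2}+\caO\Big(\frac\kappa{x_i^3}\Big)\,.
\]
Thus $F=\lambda+M_1+(1-M_2)s+\caO(\kappa^2M_3+y)$ and $R=M_2+\caO(\kappa M_3+N^{-2\epsilon})$. Now~\eqref{linear} follows from condition~(3) and Lemma~\ref{lem:edge}, because $(y+\kappa^2)/\kappa\ll N^{-2\epsilon}$ by~\eqref{scales}. The last claim holds since $\rho<q$ and $R(t+\ii y)$ is decreasing for $t\ge\lambda$.
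\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Set $z_k:=F(\lambda v_k+\ii y)$ and $\gamma_k:=L_+-C_\lambda(1-v_k)=L_+-(1-\rho)x_k$.

\begin{prop}\label{prop:key}
Let $1\ge v_1\ge\dots\ge v_N\ge-1$ be deterministic and let $k\le n+1$. Assume that $R(t+\ii y)\le q$ for all $t\ge\lambda v_k$. Then, with high probability,
\begin{align}
\min_\alpha|\mu_\alpha-z_k|&\le2y\,,\label{exist}\\
\mu_k&\le\re F(\lambda v_k+N^\epsilon y+\ii y)\,.\label{upper}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $V\in\Omega_V$. By Lemma~\ref{lem:F}, the proposition applies to every $k\le n+1$, and~\eqref{linear} holds at $t=\lambda v_k$ and at $t=\lambda v_k+N^\epsilon y$. So~\eqref{upper} gives $\mu_k\le\gamma_k+C(N^\epsilon y+\kappa^2)$.

By~\eqref{exist}, there is an eigenvalue within $C(y+\kappa^2)\ll\ell$ of each of $\gamma_1,\dots,\gamma_k$. These points are at least $(1-\rho)\ell$ apart, so the $k$ eigenvalues are distinct, and $\mu_k\ge\gamma_k-C(y+\kappa^2)$. Hence, with high probability,
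\begin{equation}\label{location}
|\mu_k-\gamma_k|\le C(N^\epsilon y+\kappa^2)\,,\qquad(1\le k\le n+1)\,.
\end{equation}
Together with~\eqref{omega}, this proves~\eqref{rate}.

Now let $V$ be random and put $Y_i:=C_\lambda N^{1/(b+1)}(1-v_i)$. The numbers of points $Y_i$ in disjoint intervals are multinomial, and the mean number in $[0,s]$ tends to $C_\mu s^{b+1}/(b+1)$. By the Poisson limit theorem, $(Y_1,\dots,Y_n)$ converges in law to the first $n$ points of the Poisson process on $(0,\infty)$ with intensity $C_\mu s^b\,\dd s$. The right side of~\eqref{rate} is $o(N^{-1/(b+1)})$, so $(N^{1/(b+1)}(L_+-\mu_k))_{k\le n}$ has the same limit. The limiting distribution function is continuous, and its first marginal is the right side of~\eqref{weibull}.
\end{proof}

\section{Estimates on the Location of the Eigenvalues}\label{sec:location}

In this section $V$ is deterministic. The local law of Section~\ref{sec:law} will give~\eqref{exist}, and the counting argument of Section~\ref{sec:count} will give~\eqref{upper}.

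\subsection{A local law above the scale $N^{-1/2}$}\label{sec:law}
\begin{lem}\label{lem:law}
Let $\zeta=t+\ii y$ satisfy $R(\zeta)\le q$, let $z=F(\zeta)$, and let $|\T|\le K$. Then, with high probability,
\[
\max_{i\notin\T}\bigg|\frac1{G^{(\T)}_{ii}(z)}-(\lambda v_i-\zeta)\bigg|\le CN^{-\epsilon}y\,.
\]
\end{lem}
\begin{proof}
By~\eqref{imF}, $\eta:=\im z\ge(1-q)y$. Put $\omega:=z+m(z)$, so that $\im\omega\ge\eta$. With $\bw=\bw_i^{(\T)}$, Schur's formula~\eqref{schur} reads
\begin{equation}\label{selfcons}
\frac1{G_{ii}^{(\T)}}=\lambda v_i-\omega+e_i^{(\T)}\,,\qquad
e_i^{(\T)}:=w_{ii}+\big(m-m^{(\T i)}\big)+\big(m^{(\T i)}-\bw^*G^{(\T i)}\bw\big)\,.
\end{equation}
By~\eqref{trace}, $|m-m^{(\T i)}|\le(K+1)/(N\eta)\le N^{-1/2}\le\eta$. In particular $\im m^{(\T i)}\le\im\omega$. Hence~\eqref{lde} gives, with high probability,
\begin{equation}\label{error}
\max_{i\notin\T}|e_i^{(\T)}|\le\frac{3N^\epsilon}{\sqrt N}\sqrt{\frac{\im\omega}\eta}\le\frac{3N^\epsilon}{\sqrt N}\,\frac{\im\omega}\eta\le CN^{-\epsilon}\im\omega\,.
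\end{equation}
We work on the event where~\eqref{error} holds both for $\T$ and for the empty set.

Averaging the identity $\im G_{ii}=|G_{ii}|^2(\im\omega-\im e_i)$ over $i$, and using $\im m\le\im\omega$, we get $N^{-1}\sum_i|G_{ii}|^2\le1+CN^{-\epsilon}$. Since $\zeta=z+N^{-1}\sum_ig_i$, we also have
\[
\omega-\zeta=\frac1N\sum_i(G_{ii}-g_i)=\frac1N\sum_iG_{ii}\,g_i\,(\omega-\zeta-e_i)\,.
\]
The Cauchy--Schwarz inequality now yields
\[
|\omega-\zeta|\le(\sqrt q+o(1))\big(|\omega-\zeta|+CN^{-\epsilon}\im\omega\big)\,.
\]
As $q<1$ and $\im\omega\le y+|\omega-\zeta|$, it follows that $|\omega-\zeta|\le CN^{-\epsilon}y$ and $\im\omega\le2y$. Inserting these bounds into~\eqref{selfcons} and~\eqref{error} proves the lemma.
\end{proof}

\subsection{Counting eigenvalues}\label{sec:count}
Given $z=E+\ii\eta\in\C^+$, define the nested intervals
\[
I_r:=\Big[E-\frac{r\eta}K\,,\ E+\frac{r\eta}K\Big]\,,\qquad(1\le r\le K)\,.
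\]
The next lemma is deterministic and holds for every Hermitian matrix, in particular for the minors of $H$.

\begin{lem}\label{lem:bessel}
Let $1\le r<K$, and suppose that $\beta_i:=|1/G_{ii}(z)|-4K\,|\im(1/G_{ii}(z))|$ is positive. Then
\[
\sum_{\alpha:\,\mu_\alpha\in I_r}|u_\alpha(i)|^2\le\beta_i^{-2}\,\big\|\lone_{I_{r+1}}(H^{(i)})\,\bw_i\big\|^2\,.
\]
\end{lem}
\begin{proof}
Write $\bw=\bw_i$, and let $P:=\lone_{I_{r+1}}(H^{(i)})$ be the spectral projection. Let $\mu_\alpha\in I_r$, and let $u_\alpha'$ be $u_\alpha$ without its $i$-th component. The eigenvalue equation splits into
\[
(H^{(i)}-\mu_\alpha)u_\alpha'=-u_\alpha(i)\,\bw\,,\qquad(h_{ii}-\mu_\alpha)u_\alpha(i)+\bw^*u_\alpha'=0\,.
\]
Define $f(x):=(x-\mu_\alpha)^{-1}$ for $x\notin I_{r+1}$, and $f(x):=0$ for $x\in I_{r+1}$. The first equation gives $(1-P)u_\alpha'=-u_\alpha(i)f(H^{(i)})\bw$. Substituting this into the second, we obtain
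\begin{equation}\label{feshbach}
\Gamma_\alpha\,u_\alpha(i)=-(P\bw)^*u_\alpha'\,,\qquad\text{where}\quad\Gamma_\alpha:=h_{ii}-\mu_\alpha-\bw^*f(H^{(i)})\bw\,.
\end{equation}

To compare $\Gamma_\alpha$ with $1/G_{ii}$, we claim that
\begin{equation}\label{kernel}
\Big|f(x)-\frac1{x-z}\Big|\le\frac{4K\eta}{|x-z|^2}\,,\qquad(x\in\R)\,.
\end{equation}
For $x\in I_{r+1}$ this holds because $|x-z|\le\sqrt2\,\eta$. For $x\notin I_{r+1}$ the left side equals $|\mu_\alpha-z|/(|x-\mu_\alpha||x-z|)$. Here $|\mu_\alpha-z|\le\sqrt2\,\eta$ and $|x-\mu_\alpha|\ge\eta/K$, so that $|x-z|\le(1+\sqrt2K)|x-\mu_\alpha|$. This proves~\eqref{kernel}.

By~\eqref{schur}, \eqref{kernel}, the spectral theorem and~\eqref{ward},
\[
\Big|\Gamma_\alpha-\frac1{G_{ii}}\Big|\le|\mu_\alpha-z|+4K\eta\,\|G^{(i)}\bw\|^2\le4K\,\Big|\im\frac1{G_{ii}}\Big|\,.
\]
Thus $|\Gamma_\alpha|\ge\beta_i$, and~\eqref{feshbach} gives $|u_\alpha(i)|^2\le\beta_i^{-2}|(P\bw)^*u'_\alpha|^2$. Finally, $\sum_\alpha|(P\bw)^*u'_\alpha|^2\le\|P\bw\|^2$ by Bessel's inequality, applied to the orthonormal vectors $u_\alpha$ and to $P\bw$ extended by a zero in position $i$.
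\end{proof}

\begin{lem}\label{lem:gap}
Let $k\le n+1$ and $\T_k:=\{1,\dots,k-1\}$. Let $\zeta=t+\ii y$ satisfy $R(\zeta)\le q$ and $t\ge\lambda v_k+N^\epsilon y$. Then, with high probability, $H^{(\T_k)}$ has no eigenvalue within distance $1/N$ of $\re F(\zeta)$.
\end{lem}
\begin{proof}
Take $z=F(\zeta)$ in the definition of $I_r$, and let $\caN_r^{(\T)}$ be the number of eigenvalues of $H^{(\T)}$ in $I_r$, with multiplicity. Define
\[
a_r:=\max\big\{\E\,\caN_r^{(\T)}\,:\,\T\supset\T_k\,,\ |\T|=r-1\big\}\,,\qquad(k\le r\le K)\,.
\]
Let $k\le r<K$ and fix a set $\T$ occurring in this maximum. Every $i\notin\T$ satisfies $i\ge k$, and hence $|\lambda v_i-\zeta|\ge N^\epsilon y\gg Ky$. On the event of Lemma~\ref{lem:law}, the numbers $\beta_i$ of the matrix $H^{(\T)}$ therefore satisfy
\[
\beta_i\ge|\lambda v_i-\zeta|-CKy\ge(1-CKN^{-\epsilon})\,|g_i|^{-1}\,.
\]
On this event, we apply Lemma~\ref{lem:bessel} to $H^{(\T)}$ and sum over $i\notin\T$. Since the eigenvectors are normalized, we get
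\begin{equation}\label{count}
\caN_r^{(\T)}\le(1+CKN^{-\epsilon})\sum_{i\notin\T}|g_i|^2\,\big\|\lone_{I_{r+1}}(H^{(\T i)})\,\bw_i^{(\T)}\big\|^2\,.
\end{equation}
The entries of $\bw_i^{(\T)}$ are centered, have variance $1/N$, and are independent of each other and of $H^{(\T i)}$. So
\[
\E\,\big\|\lone_{I_{r+1}}(H^{(\T i)})\,\bw_i^{(\T)}\big\|^2=\frac1N\,\E\,\caN_{r+1}^{(\T i)}\le\frac{a_{r+1}}N\,.
\]
The right side of~\eqref{count} is nonnegative, and off the event of Lemma~\ref{lem:law} we can use $\caN_r^{(\T)}\le N$. We take expectations and only then maximize over $\T$, so no union bound over $\T$ is needed. With $q':=(1+q)/2<1$, we find for every $D>0$ and large $N$ that
\[
a_r\le q'a_{r+1}+N^{-D}\,,\qquad(k\le r<K)\,.
\]
Since $a_K\le N$ and $K\ge(\log N)^2$,
\[
\p\big(\caN_k^{(\T_k)}\ge1\big)\le a_k\le(q')^{K-k}N+\frac{N^{-D}}{1-q'}\le CN^{-D}\,.
\]
This proves the lemma, because $I_k$ has center $\re F(\zeta)$ and half-length $k\eta/K\ge1/N$.
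\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Lemma~\ref{lem:law} with $\zeta=\lambda v_k+\ii y$ and $\T=\emptyset$ gives, with high probability,
\begin{equation}\label{atzk}
\frac1{G_{jj}(z_k)}=\lambda(v_j-v_k)-\ii y+\caO(N^{-\epsilon}y)\,,\qquad(1\le j\le N)\,.
\end{equation}
In particular $\|G(z_k)\|\ge|G_{kk}(z_k)|\ge1/(2y)$, which is~\eqref{exist}.

Next, let $t_0:=\lambda v_k+N^\epsilon y$ and $E_0:=\re F(t_0+\ii y)$. On $[t_0,\infty)$ the function $t\mapsto\re F(t+\ii y)$ is continuous and, by~\eqref{imF}, differs from $t$ by at most one. It therefore takes every value in $[E_0,\infty)$, and $E_0=\caO(1)$. We apply Lemma~\ref{lem:gap} at each of the $\caO(N^2)$ points $E_0+j/N$, $j=0,1,\dots$, that lie in $[E_0,N]$. By a union bound, $H^{(\T_k)}$ has no eigenvalue in $[E_0,N]$, with high probability. Also $\|H^{(\T_k)}\|\le\lambda+N\max_{j,l}|w_{jl}|\le N$ with high probability. So the largest eigenvalue of $H^{(\T_k)}$ is below $E_0$. By Cauchy interlacing it is at least $\mu_k$, and~\eqref{upper} follows.\qed

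\section{Proof of Theorem~\ref{thm:local}}\label{sec:vectors}

Both estimates can be read off from~\eqref{atzk}. Fix $V\in\Omega_V$ and $k\le n$, and work on the high probability event where~\eqref{exist}, \eqref{location} and~\eqref{atzk} hold. By~\eqref{linear}, $|z_k-\gamma_k|\ll\ell$. So~\eqref{location}, condition~(2) of Definition~\ref{def:omega} and the ordering of the eigenvalues give $|\mu_\alpha-z_k|\ge c\ell$ for all $\alpha\ne k$. Then~\eqref{exist} forces $|\mu_k-z_k|\le2y$.

Using the spectral decomposition of $G_{kk}$, then~\eqref{atzk} and $\ell\ge N^\epsilon y$, we find
\[
\frac{|u_k(k)|^2}{\mu_k-z_k}=G_{kk}(z_k)+\caO(\ell^{-1})=\frac\ii y\big(1+\caO(N^{-\epsilon})\big)\,.
\]
Invert both sides and take imaginary parts. By~\eqref{imF} and~\eqref{linear}, this gives
\[
|u_k(k)|^2=\frac{\im z_k}y\big(1+\caO(N^{-\epsilon})\big)=1-\rho+\caO(N^{-\epsilon})\,.
\]

For $j\ne k$ we have $\lambda|v_j-v_k|\ge\ell\gg y$. Hence, by~\eqref{atzk},
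\[
\frac{1-q}{4y}\,|u_k(j)|^2\le\frac{\im z_k}{|\mu_k-z_k|^2}\,|u_k(j)|^2\le\im G_{jj}(z_k)\le\frac{Cy}{\lambda^2|v_j-v_k|^2}\,.
\]
Since $y^2=N^{-1+4\epsilon}$, this is the second estimate. The bound on the probability follows from~\eqref{omega}.\qed

\appendix

\section{Probability of $\Omega_V$}\label{app:omega}

We prove~\eqref{omega}. Before ordering, the $x_i$ are independent copies of $x=\lambda(1-v)$, where $v$ has law $\mu$. The density of $x$ at $t\in(0,\lambda]$ lies between $ct^b$ and $Ct^b$. Also $\E x^{-1}=\tau_+/\lambda$, $\E x^{-2}=\rho$ and $N\kappa^{b+1}=(\log N)^{b+1}$.

\smallskip\noindent\emph{Condition (1).} We have
\[
\p(x_{n+1}>\kappa/2)\le\binom Nn(1-c\kappa^{b+1})^{N-n}\le N^n\mathrm e^{-c(\log N)^2}\,.
\]
The mean number of points below $2\kappa$ is at most $C(\log N)^{b+1}$. By Markov's inequality, their number exceeds $N^{2\epsilon}$ with probability at most $C(\log N)^{b+1}N^{-2\epsilon}$.

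\smallskip\noindent\emph{Condition (2).} If (1) holds and (2) fails, then two points of $[0,\kappa/2]$ are within $\ell$ of each other. The mean number of such pairs is at most $CN^2\kappa^{b+1}\kappa^b\ell=C(\log N)^{2b+2}N^{-2\epsilon}$.

\smallskip\noindent\emph{Condition (3).} For $p=1,2,3$ we have $\kappa^{p-1}x^{-p}\lone(x\ge2\kappa)\le x^{-1}$, so $\kappa^{p-1}M_p$ has variance at most $1/N$. By Chebyshev's inequality, all three of these variables are within $y/4$ of their means, except with probability $CN^{-4\epsilon}$. The means satisfy
\[
|\E M_1-\tau_+/\lambda|+\kappa|\E M_2-\rho|\le C\kappa^b\,,\qquad
\kappa^2\,\E M_3\le C\kappa^2\Big(1+\int_\kappa^\lambda t^{b-3}\dd t\Big)\le C(\kappa^2+\kappa^b\log N)\,.
\]
Since $b/(b+1)>1/2$, we have $\kappa^b\log N\ll y$, and (3) follows if $C_1$ is large enough.

\section{Proof of Lemma~\ref{lem:edge}}\label{app:edge}

For $z\in\C^+$ let $\omega=\omega(z):=z+m_{fc}(z)$. Equation~\eqref{pastur} and its imaginary part give
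\begin{equation}\label{B1}
z=\omega-\int\frac{\dd\mu(v)}{\lambda v-\omega}\,,\qquad\int\frac{\dd\mu(v)}{|\lambda v-\omega|^2}<1\,.
\end{equation}
For $t\ge\lambda$ put $E(t):=t-\int(\lambda v-t)^{-1}\dd\mu(v)$. This function is continuous, tends to infinity with $t$, and has $E(\lambda)=\lambda+\tau_+/\lambda$. Since $\int(\lambda v-t)^{-2}\dd\mu(v)\le\rho$, the Cauchy--Schwarz inequality and~\eqref{B1} yield
\begin{equation}\label{B2}
\big|z-E(t)-(\omega-t)\big|=|\omega-t|\,\bigg|\int\frac{\dd\mu(v)}{(\lambda v-\omega)(\lambda v-t)}\bigg|\le\sqrt\rho\,|\omega-t|\,.
\end{equation}
For $z=E(t)+\ii\eta$ this implies $\im m_{fc}(z)\le|\omega-t|\le\eta/(1-\sqrt\rho)$. By Stieltjes inversion, $\mu_{fc}$ has no mass in $(E(\lambda),\infty)$.

Conversely, suppose that $E<E(\lambda)$ lies outside $\supp\mu_{fc}$. Then $\omega(E+\ii\eta)$ has a real limit $\omega_0$ as $\eta\searrow0$, and~\eqref{B2} with $t=\lambda$ shows that $0<\lambda-\omega_0\le(E(\lambda)-E)/(1-\sqrt\rho)$. If $E$ is close to $E(\lambda)$, then $\omega_0\in(-\lambda,\lambda)$, so $\int(\lambda v-\omega_0)^{-2}\dd\mu(v)=\infty$. By Fatou's lemma this contradicts~\eqref{B1}. Hence $L_+=E(\lambda)$.\qed

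\end{document}
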